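\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\title{Exact finite-size corrections to roughness distributions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the leading finite-size correction to the steady-state roughness distribution of one-dimensional interfaces whose steps have a product, Markov or nonnegative matrix-product distribution. This class contains a ballistic-like model with holes, restricted solid-on-solid (RSOS) models with arbitrarily high steps, and a growth model with correlated steps. Simulations had suggested that the leading correction is a rigid shift by the intrinsic width. We prove that, on a ring of $L$ columns, it is a shift plus a second term of the same order $1/L$. The second term has a universal shape: it is an admixture of the threefold convolution of the limiting distribution. Both amplitudes are found in closed form, and the remaining error in the distribution function is $O(L^{-2+\eta})$, uniformly, for every $\eta>0$. It follows that scaling with a shift, or with the rms fluctuation of the roughness, can remove the $1/L$ correction if and only if one combination of step cumulants vanishes. The exact intrinsic width is $1/48$ in our RSOS models, whatever the maximal step, and it is negative in the ballistic-like model.
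\end{abstract}

\maketitle

\section{Introduction}

The universality class of a growing interface is often identified from the steady-state distribution of its squared roughness $w_2=\overline{h^2}-\overline h^2$, where overbars are spatial averages \cite{foltin,racz,antal}. This test compares a whole function rather than one or two exponents. It is applied to finite systems, however, so its value depends on how well the finite-size corrections are understood.

Oliveira and Aar\~ao Reis \cite{or} compared three scaling relations for the probability density of $w_2$:
\begin{align}
P(w_2)&=\frac1{\langle w_2\rangle}\,f_1\!\left(\frac{w_2}{\langle w_2\rangle}\right),\label{rel1}\\
P(w_2)&=\frac1\sigma\,f_2\!\left(\frac{w_2-\langle w_2\rangle}{\sigma}\right),\label{rel2}\\
P(w_2)&=\frac1{\langle w_2\rangle-C}\,f_3\!\left(\frac{w_2-C}{\langle w_2\rangle-C}\right).\label{rel3}
\end{align}
Here $\sigma$ is the standard deviation of $w_2$ and $C$ is a fitting constant. In their simulations of ballistic-like models in $2+1$ dimensions, Eq.~(\ref{rel1}) failed while Eqs.~(\ref{rel2}) and (\ref{rel3}) collapsed the data. They concluded that the main correction is a shift of the distribution. They identified $C$ with the intrinsic width, which is the constant $W_2$ in $\langle w_2\rangle\simeq AL^{2\alpha}+W_2$ \cite{kertesz}. They also found $C\approx0$ in RSOS models with high steps. Alves, Oliveira and Ferreira \cite{aof} later found numerically that, in ballistic models, $W_2$ is close to the variance of the height increments during deposition.

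Analytical results are scarcer. For the maximal height in $1+1$ dimensions, Schehr and Majumdar \cite{schehr} showed that the leading correction is a pure shift, exactly in one solid-on-solid model and numerically in others. They also gave an integral formula for $\langle w_2\rangle$ with independent symmetric steps. The closest result on the distribution of $w_2$ comes from statistics. Watson's statistic \cite{watson} is the roughness of the empirical process of $n$ independent points on a circle. Its $1/n$ correction is given by Cs\"org\H o and Faraway \cite{csorgo}, following G\"otze's expansions for independent variables \cite{gotze}.

The aim of this work is to determine the complete leading correction for a broad class of lattice steady states with correlated steps. We show that a shift is one of exactly two corrections of order $1/L$. The other one has the same shape in all these models, namely the shape known for Watson's statistic. We compute both amplitudes and obtain a scaling relation that is accurate to order $L^{-2+\eta}$. We also find exactly when Eqs.~(\ref{rel1})--(\ref{rel3}) reach this accuracy. The results are proved in $1+1$ dimensions. They do not cover the particular models simulated in Ref.~\cite{or}, whose steady states are not known explicitly.

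Section II introduces the scaling functions and Sec.~III the models. The theorem and its consequences for data collapse are stated in Sec.~IV, and the theorem is proved in Sec.~V. Section VI discusses the relation between intrinsic width and local slopes, and Sec.~VII contains the conclusions.

\section{Properties of the scaling functions}

The roughness of a periodic Brownian interface with unit length and unit diffusion variance has the distribution function \cite{foltin,watson}
\begin{equation}
F(x)=\sum_{n\in\mathbb Z}(-1)^ne^{-2\pi^2n^2x}\qquad(x>0),
\end{equation}
with $F=0$ for $x\le0$. Its generating function is
\begin{equation}
G(\lambda)=\int e^{-\lambda x}dF(x)=\frac z{\sinh z},\qquad z=\sqrt{\lambda/2}.
\end{equation}
The density $f=F'$ is smooth on the whole line and positive for $x>0$, and it decays exponentially with all its derivatives. The first three cumulants are $1/12$, $1/360$ and $1/3780$.

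Let $F^{*3}$ be the distribution function of the sum of three independent copies, with generating function $G^3$. From $(1/\sinh z)''=1/\sinh z+2/\sinh^3z$ we get
\[
G^3-G=2\lambda^2\partial_\lambda^2G-\lambda\partial_\lambda G-\lambda G/4 .
\]
Inverting the transform gives the second equality in the definition
\begin{equation}
H(x)\equiv F^{*3}(x)-F(x)+\tfrac16f(x)=2x^2f'(x)+\left(5x-\tfrac1{12}\right)f(x).\label{defH}
\end{equation}
The transform of $dH$ is $G\,(G^2-1+\lambda/6)=G\,(\lambda^2/60-\lambda^3/756+\dots)$. To first order in $\epsilon$, adding $\epsilon H$ to $F$ therefore changes the first three cumulants by $0$, $\epsilon/30$ and $\epsilon/126$.

A small shift of the variable changes $F$ by a multiple of $f$, and a small dilation changes it by a multiple of $xf$. Since $f'/f\to-2\pi^2$ as $x\to\infty$, the functions $H$, $f$ and $xf$ are linearly independent. Hence
\begin{equation}
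d\equiv\min_{a,b}\ \sup_x|H(x)+(ax+b)f(x)|>0 .\label{defd}
\end{equation}

\section{Discrete growth models and their steady states}

Consider a ring of $L$ columns with steps $s_j=h_j-h_{j-1}$, so that $\sum_js_j=0$. The steps take values in $\mathbb Z-u$ for a fixed real $u$, and $L$ is restricted to sizes with $Lu\in\mathbb Z$. Integer heights correspond to $u=0$, and steps $\pm1$ correspond to $u=1/2$ after halving the heights. We study steady states of the form
\begin{equation}
{\rm Prob}(s_1,\dots,s_L)\propto\Tr\,[T(s_1)\cdots T(s_L)]\ \delta_{\sum_js_j,\,0},\label{state}
\end{equation}
where the $T(s)$ are finite matrices with nonnegative entries. The matrix indices $\tau$ are called internal states. Independent steps correspond to $1\times1$ matrices. Finite-range Gibbs measures for bounded steps can also be written in this form.

Let $M(\theta)=\sum_se^{\theta s}T(s)$, and let $e^{\Lambda(\theta)}$ be its leading eigenvalue for small $\theta$. We assume the following.

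(H1) The series converges for small $|\theta|$, $M(0)$ is a stochastic matrix with a strictly positive power, and $\Lambda'(0)=0$.

(H2) $\chi\equiv\Lambda''(0)>0$, and $M(ip)$ has spectral radius less than $1$ for $0<|p|\le\pi$.

Much of (H1) is a normalization, since Eq.~(\ref{state}) is unchanged when $T(s)$ is multiplied by $ab^s$ or conjugated by a positive diagonal matrix. Condition (H2) excludes a hidden periodicity of the heights.

The weights $T(s)_{\tau\tau'}$ define a stationary Markov chain on the infinite line. We denote its step covariance by $\Gamma(r)=\langle s_0s_r\rangle$, and put $\kappa_n=\Lambda^{(n)}(0)/\chi^{n/2}$. Imposing an extra tilt $\Lambda'(\theta)$ changes $\chi$ into $\Lambda''(\theta)$. The derivatives of $\chi$ with respect to this tilt, at $\theta=0$, satisfy
\begin{equation}
\chi'^2/\chi=\kappa_3^2,\qquad\chi''=\kappa_4-\kappa_3^2 .
\end{equation}

Three irreversible growth models will serve as examples. Their steady states are known, and we recall the short verifications. All three satisfy (H1) and (H2).

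{\it Brick model.} Layers of $L$ bricks are deposited on the ring, each layer displaced by half a brick from the previous one. A brick stops on the higher of the two bricks beneath it and leaves a hole above the lower one. Its thickness is $1+\zeta$, with ${\rm Prob}(\zeta=n)=(1-q^2)q^{2n}$ for $n\ge0$. Subtracting one unit per layer gives $h'_{j+1/2}=\max(h_j,h_{j+1})+\zeta$. This ballistic-like rule is geometric last-passage percolation \cite{johansson} on a cylinder. The weight $\prod_jq^{|s_j|}$ is stationary. Indeed, its product with the transition probability is $(1-q^2)^Lq^{2\sum h'-2\sum h}$ on the set $h_j\le\min(h'_{j-1/2},h'_{j+1/2})$, and the sum over $h$ is $\prod_jq^{|s'_j|}$.

{\it RSOS models.} The steps obey $|s_j|\le m$, and column $j$ grows by one unit at rate $(m-s_j)(m+s_{j+1})$ \cite{cocozza}. The weight $\prod_j\binom{2m}{m+s_j}$ is stationary. Relative to this weight, the inflow minus the outflow through column $j$ is $2m(s_j-s_{j+1})$, which sums to zero.

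{\it Katz--Lebowitz--Spohn (KLS) model} \cite{kls}. The steps are $\pm1$. A valley $(s_j,s_{j+1})=(-1,1)$ becomes a peak at rate $1+\varepsilon(s_{j+2}-s_{j-1})/2$, with $|\varepsilon|<1$. The stationary weight has a factor $\nu=\sqrt{(1+\varepsilon)/(1-\varepsilon)}$ for each pair of unequal neighboring steps. The relative inflow at a peak is then $1-\varepsilon(s_{j+2}-s_{j-1})/2$. Inflow and outflow balance because peaks and valleys are equally many and $\sum_j(1-s_js_{j+1})(s_{j+2}-s_{j-1})=0$. The case $\varepsilon=0$ is the single-step model.

\section{Scaling of roughness distributions}

Define
\begin{equation}
\gamma=\frac{\kappa_4}8-\frac{5\kappa_3^2}{24}=\frac{\chi''}8-\frac{\chi'^2}{12\chi},\qquad
W_2=-\sum_{r\ge1}r\,\Gamma(r)-\frac{\chi\chi''}{24}.\label{amplitudes}
\end{equation}

\begin{theorem}
Under (H1) and (H2), for every $\eta>0$ and uniformly in $x$,
\begin{equation}
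{\rm Prob}(w_2\le\chi Lx)=F(x)+\frac1L\left[\gamma H(x)-\frac{W_2}\chi f(x)\right]+O(L^{-2+\eta}).\label{main}
\end{equation}
The mean, variance and skewness of $w_2$ are
\begin{equation}
\begin{gathered}
\langle w_2\rangle=\frac{\chi L}{12}+W_2+O(L^{-1+\eta}),\qquad
\sigma^2=\frac{\chi^2L^2}{360}\left[1+\frac{12\gamma}L+O(L^{-2+\eta})\right],\\
{\rm skewness}=\frac{4\sqrt{10}}7\left[1+\frac{12\gamma}L+O(L^{-2+\eta})\right].
\end{gathered}\label{moments}
\end{equation}
\end{theorem}

Thus $W_2$ is the intrinsic width, and $\gamma$ can be read from the size dependence of the skewness. With $S=W_2-\gamma\chi/6$, Eqs.~(\ref{defH}) and (\ref{main}) give the scaling relation
\begin{equation}
{\rm Prob}\left(\frac{w_2-S}{\chi L}\le x\right)=\left(1-\frac\gamma L\right)F(x)+\frac\gamma L\,F^{*3}(x)+O(L^{-2+\eta}).\label{new}
\end{equation}
It replaces Eq.~(\ref{rel3}) and leaves no error of order $1/L$. The accuracy of the three earlier relations follows at once.

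\begin{corollary}
(i) For fixed $C$, the variable $(w_2-C)/[12(\langle w_2\rangle-C)]$ has the distribution function
\begin{equation}
F(x)+\frac1L\left[\gamma H(x)+\frac{W_2-C}\chi(12x-1)f(x)\right]+O(L^{-2+\eta}).\label{collapse}
\end{equation}
The variable $1/12+(w_2-\langle w_2\rangle)/(\sqrt{360}\,\sigma)$ obeys the same formula with $C=W_2-\gamma\chi/2$.

(ii) The $1/L$ error vanishes in Eq.~(\ref{rel1}) if and only if $\gamma=W_2=0$. It vanishes in Eq.~(\ref{rel2}) if and only if $\gamma=0$, and in Eq.~(\ref{rel3}) if and only if $\gamma=0$ and $C=W_2$.

(iii) No other linear rescaling removes it when $\gamma\ne0$:
\[
\inf_{A_1>0,\,A_0}\ \sup_x\left|{\rm Prob}\left(\frac{w_2}{\chi L}\le A_1x+A_0\right)-F(x)\right|=\frac{d\,|\gamma|}L+O(L^{-2+\eta}).
\]
\end{corollary}

{\it Proof.} For (i), insert Eq.~(\ref{moments}) in Eq.~(\ref{main}) and expand in $1/L$. The expansion is uniform because the derivatives of $F$ decay exponentially. Part (ii) follows from the linear independence of $H$, $f$ and $xf$. In (iii), the choice $A_1=1$, $A_0=0$ has error $O(1/L)$. Any choice with such an error satisfies $F(A_1x+A_0)=F(x)+O(1/L)$. Evaluating this at two points $x>0$ gives $A_1=1+O(1/L)$ and $A_0=O(1/L)$. The error is then $[\gamma H+(ax+b)f]/L+O(L^{-2+\eta})$, with $a=L(A_1-1)$ and $b=LA_0-W_2/\chi$, and Eq.~(\ref{defd}) applies. $\Box$

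Two known cases provide checks. The single-step model has $\chi=1$ and $\chi''=-2$, so $W_2=1/12$, in agreement with its exact mean $(L+1)/12$. Centered Poisson steps with $\chi=n/L$ have $W_2=0$ and $\gamma/L=-1/(12n)$. Equation (\ref{moments}) then reproduces the variance $(n-1)/(360n)$ of Watson's statistic \cite{stephens}, and Eq.~(\ref{main}) becomes $F-H/(12n)$, its known one-term expansion.

\section{Derivation of the finite-size correction}

Let $X=w_2/(\chi L)$ and $G_L(\lambda)=\langle e^{-\lambda X}\rangle$. We expand $G_L$ at small $|\lambda|$, bound it at large $|\lambda|$, and invert the transform. Fix $0<\delta<1/100$. The letters $K$ and $c$ denote positive constants that depend only on the model and on $\delta$, and may change from line to line.

\subsection{Products of matrices}

For $\theta\in\mathbb C^L$, with periodic indices, write $\|\theta\|=\max_j|\theta_j|$ and ${\cal D}[\theta]=\sum_j|\theta_{j+1}-\theta_j|^2$. The following lemma extends the usual leading-eigenvalue formula to nonconstant $\theta$.

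\begin{lemma}
There are $\theta_0>0$ and $\rho<1$ such that, for all $L$ and $\|\theta\|\le\theta_0$,
\begin{equation}
M(\theta_1)\cdots M(\theta_L)=e^{\Phi[\theta]}\,\Pi[\theta]+O(\rho^L),\qquad\Phi[\theta]=\sum_j\Lambda(\theta_j)+R[\theta].\label{product}
\end{equation}
Here $\Tr\Pi=1$ and $\Pi=\lim_nM(0)^n+O(\|\theta\|)$. The function $R$ is analytic, $|R|\le K{\cal D}[\theta]$, and its quadratic part is
\begin{equation}
R_2=-\frac12\sum_{r\ge1}\Gamma(r)\sum_j(\theta_{j+r}-\theta_j)^2 .\label{R2}
\end{equation}
\end{lemma}

{\it Proof.} Split the space into the leading eigenvector of $M(0)$ and the complementary invariant subspace. On the latter, choose a norm in which the restriction $D_0$ of $M(0)$ has norm less than some $\rho<1$. For scalar $\theta$,
\[
M(\theta)=\begin{pmatrix}1+a&b\\ b'&D\end{pmatrix},\qquad a,\ b,\ b',\ D-D_0=O(\theta).
\]
If $\theta_0$ is small and $|\theta|\le4\theta_0$, the map $v\mapsto(b'+Dv)/(1+a+bv)$ sends the unit ball into itself, with Lipschitz constant at most $\rho$. For any infinite sequence $(\theta_j)$ there is therefore a unique sequence $(v_j)$ in the ball such that the map with parameter $\theta_j$ sends $v_{j+1}$ to $v_j$. The vector $v_j$ is $O(\|\theta\|)$ and analytic in $\theta_j,\theta_{j+1},\dots$. It changes by $O(\rho^r)$ if only the parameters from $\theta_{j+r}$ onward are changed. With the blocks evaluated at $\theta_j$,
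\[
U_j^{-1}M(\theta_j)U_{j+1}=\begin{pmatrix}e^{\varphi_j}&b\\0&D-v_jb\end{pmatrix},\qquad
U_j=\begin{pmatrix}1&0\\v_j&I\end{pmatrix},\qquad e^{\varphi_j}=1+a+bv_{j+1}.
\]
For small $\theta_0$ we have $\|D-v_jb\|\le\rho$, and $\rho|e^{-\varphi_j}|$ is bounded below $1$ uniformly. Extend $\theta$ periodically, so that $U_{L+1}=U_1$, and multiply these triangular matrices. The upper left entry of the product is $e^\Phi$, with $\Phi=\sum_j\varphi_j$. The upper right block is $e^\Phi O(\|\theta\|)$ and the lower right block is $O(\rho^L)$. This proves the first formula in Eq.~(\ref{product}) and the properties of $\Pi$.

We have $\varphi_j=\varphi(\theta_j,\theta_{j+1},\dots)$ for a single function $\varphi$, and $\varphi(\theta,\theta,\dots)=\Lambda(\theta)$. Cauchy's estimates give $|\partial_r\varphi|\le K\rho^r$ and $|\partial_r\partial_{r'}\varphi|\le K\rho^{\max(r,r')}$. Let $E_r(\theta)$ be a primitive of $\partial_r\varphi(\theta,\theta,\dots)$. Taylor expansion of $\varphi$ about the constant sequence $\theta_j$, and of $E_r$ about $\theta_j$, yields
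\[
\varphi_j=\Lambda(\theta_j)+\sum_{r\ge1}\left[E_r(\theta_{j+r})-E_r(\theta_j)\right]+O\Big(\sum_{r\ge1}\rho^{r/2}|\theta_{j+r}-\theta_j|^2\Big).
\]
The brackets cancel when summed around the ring. Since $\sum_j|\theta_{j+r}-\theta_j|^2\le r^2{\cal D}$, we obtain $|R|\le K{\cal D}$.

Finally, $\Phi$ has no linear part. Its quadratic part is $\frac12\sum_j\sum_{r\in\mathbb Z}\tilde\Gamma(r)\theta_j\theta_{j+r}$, with even, exponentially decaying coefficients that do not depend on $L$. Take the trace of Eq.~(\ref{product}), differentiate twice at $\theta=0$ and let $L\to\infty$. This shows that $\tilde\Gamma=\Gamma$. A constant $\theta$ gives $\sum_r\Gamma(r)=\chi$, and Eq.~(\ref{R2}) follows. $\Box$

\subsection{Small arguments}

\begin{lemma}
For $\re\lambda=L^{-\delta}$ and $|\lambda|\le L^\delta$, we have $G_L=\hat G_L+O(L^{-2+36\delta})$, where
\[
\hat G_L(\lambda)=G\left\{1+\frac1L\left[\gamma(G^2-1)-\frac{\lambda S}\chi\right]\right\}.
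\]
\end{lemma}

{\it Proof. Step 1: Gaussian representation.} Write $G_L(\lambda)=N(\lambda)/N(0)$, with
\[
N(\lambda)=\sqrt{2\pi\chi L}\,\sum_s\Tr\,[T(s_1)\cdots T(s_L)]\,\delta_{\sum s_j,0}\,e^{-\lambda X}.
\]
This function is analytic for $\re\lambda>0$, continuous up to the boundary, and bounded by $N(0)$. For $k\in2\pi\mathbb Z/L$ modulo $2\pi$, let $\omega_k=4\sin^2(k/2)$. Let $B_j=\sum_{k\ne0}\hat B_ke^{ikj}$ be the real, stationary, centered Gaussian field with ${\mathbb E}|\hat B_k|^2=1/(L^2\omega_k)$. If $\sum s_j=0$, Parseval's identity shows that $\sum_jB_js_j$ has variance $w_2$. We use this to linearize $e^{-\lambda X}$ (the Hubbard--Stratonovich transformation), and write the constraint as a Fourier integral. For real $\lambda\ge0$ this gives
\begin{equation}
N(\lambda)=\int_{|y|\le\pi\sqrt{\chi L}}\frac{dy}{\sqrt{2\pi}}\ {\mathbb E}\Tr\,[M(\theta_1)\cdots M(\theta_L)],\qquad
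\theta_j=\frac{i\psi_j}{\sqrt{\chi L}},\quad\psi_j=y+\sqrt{2\lambda}\,B_j.\label{HS}
\end{equation}

{\it Step 2: truncation.} Let ${\cal E}$ be the event that $\|B\|\le L^{2\delta}$ and ${\cal D}[B]\le2$. Each $B_j$ has variance at most $1/12$, and $L{\cal D}[B]$ is a chi-squared variable with $L-1$ degrees of freedom. So ${\cal E}$ fails with probability $O(e^{-cL^{4\delta}})$. For complex $\lambda$ with $\re\lambda\ge0$ and $|\lambda|\le2L^\delta$, define
\[
\tilde N(\lambda)=\int_{|y|\le L^{2\delta}}\frac{dy}{\sqrt{2\pi}}\ {\mathbb E}\left[e^{\Phi[\theta]};{\cal E}\right].
\]
On this integration domain $\|\psi\|\le L^{3\delta}$ and ${\cal D}[\theta]=O(L^{-1+\delta})$. Since $\overline B=0$, Lemma 1 gives
\begin{equation}
\Phi=-y^2/2-\lambda\overline{B^2}+V,\qquad V=O(L^{-1/2+9\delta}).\label{V}
\end{equation}
Hence $\tilde N$ is analytic and $|\tilde N|\le2$ for large $L$.

For real $\lambda\in[0,2L^\delta]$ we claim that
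\begin{equation}
N-\tilde N=O(e^{-cL^{4\delta}}).\label{close}
\end{equation}
The $\theta_j$ are then imaginary, so the trace in Eq.~(\ref{HS}) is bounded and the complement of ${\cal E}$ is negligible. On ${\cal E}$, put $p=y/\sqrt{\chi L}$, so that $\theta_j=ip+o(1)$ uniformly. For $|p|\le p_0$, with $p_0$ small, Lemma 1 and $\re\Lambda(ip')\le-\chi p'^2/4$ for small real $p'$ give $\re\Phi\le-y^2/4+O(1)$. This controls the range $|y|>L^{2\delta}$, $|p|\le p_0$. For $p_0\le|p|\le\pi$, (H2) and compactness give a fixed $n_1$ with $\|M(ip)^{n_1}\|\le1/4$. Every product of $n_1$ consecutive factors then has norm at most $1/2$, and the trace is $O(e^{-cL})$. This proves Eq.~(\ref{close}). In particular $N(0)=1+o(1)$.

{\it Step 3: continuation to complex $\lambda$.} We use the two-constants argument of complex analysis. On either quarter disc $\re\lambda>0$, $\pm\im\lambda>0$, $|\lambda|<2L^\delta$, we have $|N-\tilde N|\le5$. The harmonic function
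\[
\Omega(\lambda)=1-\frac2\pi|\arg\lambda|-\frac{\re\lambda}{2L^\delta}
\]
is at most $1$ on the real side of the boundary, and at most $0$ on the other two sides. By Eq.~(\ref{close}) and the maximum principle, $|N-\tilde N|\le5\exp(-cL^{4\delta}\Omega)$. For $\re\lambda=L^{-\delta}$ and $|\lambda|\le L^\delta$, the inequality $\pi/2-|\arg\lambda|\ge\re\lambda/|\lambda|$ gives $\Omega\ge L^{-2\delta}/8$. Therefore $N-\tilde N=O(e^{-cL^{2\delta}})$ in the range of the lemma.

{\it Step 4: expansion.} Cauchy's estimate applied to $t\mapsto R[t\theta]$ bounds the part of $R$ of degree $n$ by $K(\|\theta\|/\theta_0)^{n-2}{\cal D}[\theta]$. Thus $V=V_1+V_2+V_3+O(L^{-2+18\delta})$, with
\[
V_1=-\frac{i\kappa_3}{6\sqrt L}\,\overline{\psi^3},\qquad V_2=\frac{\kappa_4}{24L}\,\overline{\psi^4}+R_2=O(L^{-1+12\delta}).
\]
The term $V_3=O(L^{-3/2+15\delta})$ collects the quintic part of $\sum\Lambda(\theta_j)$ and the cubic part of $R$. Under $(y,B)\to(-y,-B)$, the terms $V_1$ and $V_3$ are odd and $V_2$ is even. So the even part of $e^V$ is $1+V_1^2/2+V_2+O(L^{-2+36\delta})$, and the odd part integrates to zero. The weight $e^{-\lambda\overline{B^2}}$ has modulus at most $1$, so the cutoffs can now be removed at negligible cost:
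\begin{equation}
N(\lambda)={\mathbb E}\big[e^{-\lambda\overline{B^2}}\big]\left(1+\langle V_1^2/2+V_2\rangle_\lambda\right)+O(L^{-2+36\delta}).\label{N}
\end{equation}
This also holds at $\lambda=0$. The average $\langle\cdot\rangle_\lambda$ is given by Wick's rule, with $y$ of unit variance and $\hat B_k$ of variance $1/(L^2\omega_k+2\lambda)$. The rule extends from real to complex $\lambda$ by analyticity. The prefactor is
\[
\prod_{k\ne0}\left(1+\frac{2\lambda}{L^2\omega_k}\right)^{-1/2}=\frac z{\sinh[L\,{\rm arsinh}(z/L)]}=G+O(L^{-2+2\delta}).
\]

The covariance of $\psi$ is $g_L(r)=\sum_k\hat g_ke^{ikr}$, with $\hat g_k=2\lambda/(L^2\omega_k+2\lambda)$ for $k\ne0$ and $\hat g_0=1$. For $k=2\pi n/L$, $|n|\le L/2$ and $\re\lambda\ge0$, we have $\hat g_k=z^2/(z^2+\pi^2n^2)+O(|\lambda|/L^2)$ and $\sum_k|\hat g_k|\le K(1+|z|)$. Hence, for $0\le r\le L$,
\[
g_L(r)=g(r/L)+O(|\lambda|/L),\qquad g(t)=\frac{z\cosh[z(1-2t)]}{\sinh z}.
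\]
Elementary integration gives
\begin{equation}
\int_0^1g=1,\qquad g(0)^2=G^2+z^2,\qquad\int_0^1g^3=G^2+\frac{z^2}3 .\label{g}
\end{equation}
Also $|g|\le K(1+|z|)$ and $|g'|\le K|\lambda|$, so sums over $r$ may be replaced by integrals. Up to errors $O(L^{-1+2\delta})$, Wick's rule gives
\[
\big\langle\overline{\psi^4}\big\rangle_\lambda=3g(0)^2,\qquad
\big\langle(\overline{\psi^3})^2\big\rangle_\lambda=6\int_0^1g^3+9g(0)^2 .
\]
Next, Eq.~(\ref{R2}) reads $R_2=(\lambda/\chi L)\sum_{r\ge1}\Gamma(r)\sum_j(B_{j+r}-B_j)^2$. We have $\omega_{kr}\le r^2\omega_k$, and $\sum_{k\ne0}\omega_{kr}/\omega_k=r(L-r)$ for $r\le L$. Therefore, for all $r\ge1$,
\[
\Big\langle\sum_j(B_{j+r}-B_j)^2\Big\rangle_\lambda=\frac1L\sum_{k\ne0}\frac{\omega_{kr}}{\omega_k}(1-\hat g_k)=r+O\!\left(\frac{r^2(1+|z|)}L\right).
\]
Collecting the terms and using Eq.~(\ref{g}), we find, up to $O(L^{-1+2\delta})$,
\begin{align*}
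L\langle V_1^2/2+V_2\rangle_\lambda&=\frac{\kappa_4-\kappa_3^2}8(G^2+z^2)-\frac{\kappa_3^2}{12}\left(G^2+\frac{z^2}3\right)+\frac\lambda\chi\sum_{r\ge1}r\Gamma(r)\\
&=\gamma G^2-\lambda S/\chi .
\end{align*}
Dividing Eq.~(\ref{N}) by its value at $\lambda=0$ proves the lemma. $\Box$

The universality of the correction comes from Eq.~(\ref{g}). The quartic term and the square of the cubic term produce the same function $G^2$, apart from multiples of $\lambda$, which are shifts.

\subsection{Large arguments}

The heights are discrete, so the decay of $G_L$ at large imaginary argument needs a separate proof. We use a form of Weyl differencing, as is usual for quadratic forms \cite{gotze}. Here it is based on exchanging pieces of the interface.

\begin{lemma}
For $\re\lambda=L^{-\delta}$ and $L^\delta\le|\lambda|\le L^{2-\delta}$, we have $|G_L(\lambda)|\le K\exp(-cL^{\delta/2})$.
\end{lemma}

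{\it Proof.} Put $\mu=\lambda/(\chi L^2)$ and fix $h_0=0$. Then
\begin{equation}
e^{-\lambda X}=\sqrt{\frac{\mu L}\pi}\int_{\mathbb R}dy\prod_{j=0}^{L-1}e^{-\mu(h_j-y)^2}.\label{local}
\end{equation}
Let $n=\lfloor|\im\mu|^{-1/2}\rfloor$, so that $n\ge cL^{\delta/2}$. Among the steps $1,\dots,L-1$, mark $J=\lfloor(L-1)/4n\rfloor\ge cL^{\delta/2}$ consecutive blocks, each made of four segments of $n$ steps. Expanding the trace in Eq.~(\ref{state}) gives a joint distribution of steps and internal states. Call a block {\it matched} if the internal states at the five ends of its segments are equal.

In a matched block, exchange segments 1 and 3, or segments 2 and 4, together with their internal states. These two involutions commute, preserve the probability, and leave all heights outside the block unchanged. They change the heights inside by vectors $\Delta$ and $\Delta'$, and together by $\Delta+\Delta'$. Let $Z_i$ be the sum of the steps in segment $i$, and $Y_i$ the sum of its $n$ partial sums. Put $Z=Z_3-Z_1$, $Y=Y_3-Y_1$, $Z'=Z_4-Z_2$ and $Y'=Y_4-Y_2$. The two changes overlap only on segments 2 and 3, which gives
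\[
\Xi\equiv\sum_j\Delta_j\Delta'_j=ZY'+Z'(nZ-Y).
\]
Call a block {\it good} if it is matched and $0.6\le|\Xi|/n^2\le1$. The exchanges only change the sign of $\Xi$, so they preserve this property.

Average Eq.~(\ref{local}) over all exchanges in all matched blocks. At fixed $y$, the average factorizes over blocks. A good block contributes the mean of four numbers of modulus at most $1$. The mixed difference of their phases is $\phi=-2\,\Xi\im\mu$, whatever the value of $y$, and $1\le|\phi|\le2$ for large $L$. If all four moduli equal $1$, the mean has modulus at most
\[
\max_\vartheta\tfrac12\left(|\cos\vartheta|+|\cos(\vartheta+\phi/2)|\right)=\cos(\phi/4)\le\cos\tfrac14 .
\]
If one modulus vanishes, the bound is $3/4<\cos\frac14$. By convexity in the four moduli, the bound $\cos\frac14$ holds in general. We bound all other factors by $1$, except $e^{-\mu y^2}$ from $j=0$, which we use to integrate over $y$. If $J_g$ is the number of good blocks, this gives
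\begin{equation}
|G_L(\lambda)|\le\left(\frac{L|\lambda|}{\re\lambda}\right)^{1/2}\left\langle(\cos\tfrac14)^{J_g}\right\rangle .\label{weyl}
\end{equation}

Since $N(0)\to1$, the steady-state measure is at most $K\sqrt L$ times the sum, over initial internal states, of the laws of the unconstrained Markov chain. For that chain, suppose a block starts in state $\tau$. Given the past, it is matched with probability $[M(0)^n]_{\tau\tau}^4\ge c$. Given this event, its four segments are independent and identically distributed. Apply Lemma 1 to $n$ factors with $\theta_j=i[t_1+t_2(n+1-j)/n]/\sqrt n$, for which ${\cal D}=O(1/n)$. The $\tau\tau$ entry shows that the conditional characteristic function of $(Z_i/n^{1/2},Y_i/n^{3/2})$ tends to
\[
\exp\left[-\frac\chi2\int_0^1(t_1+t_2t)^2dt\right].
\]
So $\Xi/n^2$ converges in distribution. Given the limit of $(Z,Y)$, the limiting variable is a centered Gaussian with almost surely nonzero variance. It therefore falls in $(0.6,1)$ with positive probability. Each block is thus good with probability at least $c$, conditionally on the preceding ones. The average in Eq.~(\ref{weyl}) is at most $K\sqrt L\,e^{-cJ}$, and the lemma follows. $\Box$

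\subsection{Proof of Theorem 1}

Let $F_L$ be the distribution function of $X$, and let $\hat F_L=F+(\gamma H-W_2f/\chi)/L$. The transform of $d\hat F_L$ is $\hat G_L$, which is $O(e^{-c|\lambda|^{1/2}})$ for $\re\lambda\ge0$.

Choose a smooth probability density on $[0,1]$, vanishing with all its derivatives at the ends, and let $\beta$ be its Laplace transform. For $\re\lambda\ge0$, $|\beta|\le1$ and $\beta$ decays faster than any power of $|\lambda|$. Let $\beta_\ell$ be this density rescaled to $[0,\ell]$, with $\ell=L^{-2+2\delta}$. Laplace inversion along $\re\lambda=L^{-\delta}$ gives
\[
\left|(F_L-\hat F_L)*\beta_\ell(x)\right|\le\frac{e^{xL^{-\delta}}}{2\pi}\int|G_L-\hat G_L|\,|\beta(\ell\lambda)|\,\frac{|d\lambda|}{|\lambda|}.
\]
By Lemma 2, the range $|\lambda|\le L^\delta$ contributes $O(L^{-2+36\delta}\ln L)$ to the integral. By Lemma 3, the range $L^\delta\le|\lambda|\le L^{2-\delta}$ contributes less than any power of $1/L$. So does the remaining range, where $\ell|\lambda|\ge L^\delta$ and $|G_L|\le1$.

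Now $F_L*\beta_\ell(x)\le F_L(x)\le F_L*\beta_\ell(x+\ell)$, and $\hat F_L$ has a uniformly bounded derivative. Hence $F_L-\hat F_L=O(L^{-2+37\delta})$ for $x\le L^\delta$. For larger $x$ the same bound follows from the monotonicity of $F_L$, because $\hat F_L=1+O(e^{-L^\delta})$ there. Since $\delta$ is arbitrarily small, Eq.~(\ref{main}) is proved.

For the moments, note that $w_2\le\max_jh_j^2$. Under the unconstrained chain, $\langle e^{\theta h_j}\rangle\le Ke^{KL\theta^2}$ for small real $\theta$ and $j\le L$. Chernoff's bound and the comparison of measures used in Lemma 3 give
\[
1-F_L(x)\le KL^{3/2}\exp\left[-c\min\left(x,\sqrt{xL}\right)\right].
\]
In $\langle X^n\rangle=n\int_0^\infty x^{n-1}(1-F_L)\,dx$, we use Eq.~(\ref{main}) for $x\le L^\delta$ and this bound for $x>L^\delta$. Every moment of $F_L$ thus agrees with that of $\hat F_L$ up to $O(L^{-2+\eta})$. The cumulants computed in Sec.~II then give Eq.~(\ref{moments}). $\Box$

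\section{The role of the local slopes}

Equation (\ref{amplitudes}) splits the intrinsic width into two parts. The first, $-\sum_rr\Gamma(r)$, comes from correlations between different steps. It is positive when an upward step tends to be undone nearby, as at a narrow valley or spike, and it does not involve the mean square step $\Gamma(0)$. The second, $-\chi\chi''/24$, comes from the dependence of the roughness amplitude on the tilt.

Table~\ref{table} gives the amplitudes for the models of Sec.~III. The brick and RSOS models have $\Gamma(r)=0$ for $r\ge1$ and $\kappa_3=0$, with $\kappa_4=3+1/\chi$ and $\kappa_4=-1/m$, respectively. The KLS model has
\[
e^{\Lambda(\theta)}=\frac{\cosh\theta+\sqrt{\sinh^2\theta+\nu^2}}{1+\nu},\qquad\Gamma(r)=\left(\frac{1-\nu}{1+\nu}\right)^{|r|},
\]
so that $\chi=1/\nu$, $\kappa_3=0$ and $\kappa_4=\nu-3/\nu$.

\begin{table}[h]
\caption{Exact amplitude $\chi$, intrinsic width $W_2$ and shape correction $\gamma$.}
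\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model&$\chi$&$W_2$&$\gamma$\\ \hline
Bricks&$2q/(1-q)^2$&$-(1+3\chi)/24$&$(1+3\chi)/(8\chi)$\\
RSOS&$m/2$&$1/48$&$-1/(8m)$\\
KLS&$\sqrt{(1-\varepsilon)/(1+\varepsilon)}$&$(1+4\varepsilon)/[12(1+\varepsilon)]$&$(2\varepsilon-1)/[4\sqrt{1-\varepsilon^2}]$
\end{tabular}
\end{ruledtabular}
\end{table}

In the RSOS models, the mean square step $m/2$ is unbounded, while $W_2=1/48$ for all $m$ and $\gamma\to0$. This is an exact counterpart of the observation in Ref.~\cite{or} that high steps need not produce an intrinsic width. Conversely, the KLS model has unit steps, yet $W_2\to-\infty$ as $\varepsilon\to-1$. At $\varepsilon=1/2$ it has $\gamma=0$ and $W_2=1/6$. There Eq.~(\ref{rel3}) with $C=1/6$ is accurate to $O(L^{-2+\eta})$, while Eq.~(\ref{rel1}) has an error of order $1/L$.

The brick model has holes, overhangs and high steps, but its intrinsic width is negative. The identification of $W_2$ with a variance of height increments, which works for the models of Ref.~\cite{aof}, therefore cannot extend to all ballistic-like models. Moreover $\gamma>3/8$, so no shift removes the $1/L$ correction. The constant that matches the second moment in Eq.~(\ref{rel3}) is $C=W_2-\gamma\chi/2=\frac52W_2$. A constant fitted from data collapse can thus differ substantially from the intrinsic width.

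The theorem also shows when the picture of Ref.~\cite{or} is correct. Suppose the surface is decorated locally, by adding to each height an integer that depends on the internal state at that column. This conjugates $M(\theta)$ by a diagonal matrix, so $\Lambda$, $\chi$ and $\gamma$ are unchanged and only $W_2$ changes. Any such decoration therefore shifts the roughness distribution rigidly, up to $O(L^{-2+\eta})$. The shift is the dominant correction when $|W_2|\gg|\gamma|\chi$.

\section{Conclusion}

For one-dimensional steady states of the form (\ref{state}), the $1/L$ correction to the roughness distribution is determined by two numbers, the intrinsic width $W_2$ and the shape amplitude $\gamma$. Both are given by Eq.~(\ref{amplitudes}). Scaling with a shift or with the rms fluctuation removes the first and leaves the second. Equation (\ref{new}) accounts for both, with a uniform error $O(L^{-2+\eta})$.

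The corresponding problem in $2+1$ dimensions remains open, and we end with a conjecture that is not proved here. The intrinsic width gives a relative correction of order $L^{-2\alpha}$. The tilt dependence behind $\gamma$ should give one of the order of the squared large-scale slope, $L^{2\alpha-2}$. These orders coincide for $\alpha=1/2$, as found above. For $\alpha\approx0.39$ they would be $L^{-0.78}$ and $L^{-1.22}$, which would explain why a shift alone worked so well in the simulations of Ref.~\cite{or}.

\end{document}
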